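\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}

\def\C{\mathcal{C}}
\def\G{\mathcal{G}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\ex{\textup{ex}}

\begin{document}

\title{Counting $C_{2\ell}$-free graphs one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morris and Saxton proved, as conjectured by Erd\H{o}s, that the number of $C_{2\ell}$-free graphs on $n$ vertices is $2^{O(n^{1+1/\ell})}$. Their proof, and the later ones, combine a balanced supersaturation theorem with repeated applications of the hypergraph container theorem.

We give a short, self-contained proof which uses neither. It shows that the argument of Kleitman and Winston for $C_4$ extends to every even cycle, by means of a breadth-first search started from many vertices at once. The proof gives the explicit bound $\exp(24\ell^3 n^{1+1/\ell})$ for large $n$, and it also recovers the container theorem for $C_{2\ell}$-free graphs from which Morris and Saxton deduced their result.
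\end{abstract}

\maketitle

\section{Introduction}

A natural way to measure the effect of forbidding a subgraph $H$ is to count the graphs that avoid it. If $\ex(n,H)$ denotes the largest size of an $H$-free graph on $n$ vertices, then the number of such graphs lies between $2^{\ex(n,H)}$ and $n^{O(\ex(n,H))}$. When $H$ is bipartite, the first difficulty is the logarithmic factor that separates these two exponents. For even cycles, Bondy and Simonovits~\cite{BS} showed that $\ex(n,C_{2\ell}) = O(n^{1+1/\ell})$, and Erd\H{o}s conjectured that, correspondingly, there are only $2^{O(n^{1+1/\ell})}$ $C_{2\ell}$-free graphs. This was proved by Morris and Saxton~\cite{MS}.

In this paper we give an elementary proof of their theorem. The only result that we quote without proof is Chernoff's inequality. In particular, we assume neither a container theorem nor the theorem of Bondy and Simonovits.

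\subsection{History and background}

The case $\ell = 2$ was settled in 1982 by Kleitman and Winston~\cite{KW82}, who built a $C_4$-free graph one vertex at a time and counted the possible neighbourhoods of each new vertex. (The correct constant in the exponent for $C_4$ was recently found by Yang~\cite{Yang}.) Kleitman and Wilson~\cite{KW96} dealt with $\ell = 3$ and $\ell = 4$. For general $\ell$, the same bound was proved when \emph{all} even cycles of length at most $2\ell$ are forbidden, by Kleitman and Wilson and by Kreuter, see~\cite{KKS}. Balogh and Li~\cite{BL} extended the method to graphs in which each edge lies in a bounded number of short cycles. A $C_{2\ell}$-free graph, however, may contain a great many shorter cycles.

Morris and Saxton~\cite{MS} took a different route. They proved a `balanced supersaturation' theorem, which finds many evenly spread copies of $C_{2\ell}$ in any graph with enough edges, and then iterated the hypergraph container theorem of Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST}. The simplest earlier proof that we know is due to Ferber, McKinley and Samotij~\cite{FMS}, see also Jiang and Longbrake~\cite{JL}. It derives a sufficient form of balanced supersaturation from the Bondy--Simonovits theorem by averaging, and it applies to many other forbidden graphs. It still requires the hypergraph container theorem (for which there are now short proofs, see~\cite{CS,NP}), applied at logarithmically many scales.

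\subsection{Main results}

We shall prove the theorem of Morris and Saxton~\cite[Theorem~1.1]{MS} in the following explicit form.

\begin{thm}\label{thm:main}
Let $\ell \ge 2$. If $n$ is sufficiently large, then the number of $C_{2\ell}$-free graphs with vertex set $[n]$ is at most
$$\exp\big( 24 \ell^3 n^{1+1/\ell} \big).$$
In particular, this number is $2^{O(n^{1+1/\ell})}$.
\end{thm}

In~\cite{MS} the count is deduced from a stronger structural statement~\cite[Theorem~1.2]{MS}. We obtain this too, by a short additional argument.

\begin{thm}\label{thm:containers}
For all $\ell \ge 2$ and $\delta > 0$ there is a constant $C$ such that, for all large $n$, some family $\G$ of graphs on $[n]$ has the following properties:
\begin{itemize}
\item[$(a)$] $|\G| \le 2^{\delta n^{1+1/\ell}}$;
\item[$(b)$] each member of $\G$ has at most $C n^{1+1/\ell}$ edges;
\item[$(c)$] each $C_{2\ell}$-free graph on $[n]$ is contained in a member of $\G$.
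\end{itemize}
\end{thm}

We do not reprove the balanced supersaturation theorem of~\cite{MS}, or its application to random graphs.

\subsection{Paths of length $2\ell-2$, and graph containers}

Given a graph $G$, let $\Gamma(G)$ be the graph on $V(G)$ in which two vertices are adjacent if they are the ends of a path of length exactly $2\ell-2$ in $G$. If a new vertex is added to $G$ without creating a copy of $C_{2\ell}$, then its neighbourhood is an independent set of $\Gamma(G)$. Auxiliary graphs of this kind underlie the arguments in~\cite{BL,KKS,KW82}. Our new ingredient is the following statement about $\Gamma(G)$, which makes no assumption on the shorter cycles of $G$, or on its maximum degree.

\begin{thm}\label{thm:paths}
Let $\ell \ge 2$, let $n$ be sufficiently large, and let $G$ be a $C_{2\ell}$-free graph with at most $n$ vertices and minimum degree at least $d \ge (\log n)^2$. Set $b = d/(32\ell^2)$. If $S \subset V(G)$ and
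$$|S| \, \ge \, \frac{\ell n}{b^{\ell-1}},$$
then some vertex of $S$ has at least $4^{-\ell} b$ neighbours in $S$ in the graph $\Gamma(G)$.
\end{thm}

Section~\ref{sec:prelim} contains an outline of the argument and a classical lemma about trees. We prove Theorem~\ref{thm:paths} in Section~\ref{sec:paths}, use it to cover the independent sets of $\Gamma(G)$ in Section~\ref{sec:containers}, and deduce Theorems~\ref{thm:main} and~\ref{thm:containers} in Section~\ref{sec:counting}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Kleitman--Winston method}

Every graph can be built by adding vertices one by one, each having minimum degree at the moment it is added. It is therefore enough to show that the neighbourhood of such a vertex can be chosen in $2^{O(n^{1/\ell})}$ ways. If its degree $k$ is at most $n^{1/\ell}/\log n$, this is trivial. For larger $k$, we cover the possible neighbourhoods by a few sets (`containers') of size $O(n/k^{\ell-1})$. Each container has at most $(O(n)/k^\ell)^k$ subsets of size $k$, and this is $2^{O(n^{1/\ell})}$ whatever the value of $k$.

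The number of containers is governed by the ratio between the size of $S$ and the degree in Theorem~\ref{thm:paths}. This ratio is $O(n/d^\ell)$, which is at most polylogarithmic in the range that concerns us.

\subsection{A sketch of the proof of Theorem~\ref{thm:paths}}

We grow disjoint trees from the vertices of $S$, all at the same time. The levels of this forest cannot grow by more than a factor $b$ at each of $\ell-1$ steps, so two consecutive levels span a subgraph $F$ of large minimum degree. As in~\cite{BS,MS}, we obtain paths of the correct length by zig-zagging in $F$.

The key idea is to start from the tree that meets the most edges of $F$. Since $G$ is $C_{2\ell}$-free, two steps in $F$ multiply the number of edges that we meet by a factor of order $b$, and each later step loses at most a factor of two. No other tree meets more edges than the one we chose, so our paths must end in $\Omega(b)$ different trees.

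\subsection{Notation}

We fix $\ell \ge 2$ and assume that $n$ is large in terms of $\ell$. Logarithms are natural, and the length of a path is its number of edges. For disjoint sets $X,Y \subset V(G)$, we write $G[X,Y]$ for the bipartite graph formed by the edges between them, and $e(X,Y)$ for the number of these edges. The set of vertices with a neighbour in $X$ is denoted by $N(X)$. The depth of a vertex in a rooted tree is its distance from the root.

\subsection{Edges leaving a tree}

The following lemma is, in essence, the main step of~\cite{BS}; see~\cite{P12,V00} for sharper forms. We include a proof for completeness, and claim no novelty for it.

\begin{lemma}\label{lem:tree}
Let $T$ be a rooted tree in a $C_{2\ell}$-free graph $G$. Let $X$ be a set of vertices of $T$, all of the same depth $j \le \ell-1$, and let $Y \subset V(G) \setminus V(T)$. Then
$$e(X,Y) \, \le \, 2\ell \big( |X| + |Y| \big).$$
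\end{lemma}

\begin{proof}
Suppose not. By repeatedly deleting vertices of degree at most $2\ell$, and then passing to a component, we find a connected subgraph $F$ of $G[X,Y]$ with minimum degree greater than $2\ell$. Let $r$ be the deepest common ancestor in $T$ of the vertices of $X \cap V(F)$, and let $h$ be its distance from them in $T$, so $1 \le h \le \ell-1$. Colour each vertex of $X \cap V(F)$ by the child of $r$ that lies on its path to $r$. At least two colours occur, so by connectedness some $y \in Y$ has neighbours $x$ and $x'$ in $F$ of different colours.

Greedily choose a path $P$ of length $2(\ell-h)-1$ in $F - \{x,x'\}$, starting at $y$. Its other end $z$ lies in $X$, and differs in colour from one of $x$ and $x'$, say from $x$. The path in $T$ from $z$ to $x$ then has length $2h$, and its interior avoids $X \cup Y$. Together with the edge $xy$ and the path $P$, it forms a cycle of length $2\ell$, a contradiction.
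\end{proof}

\section{Paths of length $2\ell-2$ in $C_{2\ell}$-free graphs}\label{sec:paths}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Since $n$ is large, we have $b \ge 4^\ell$. Partition $V(G)$ uniformly at random into sets $V_0,\ldots,V_{\ell-1}$. By Chernoff's inequality, a binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. As $\ell n e^{-d/(8\ell)} < 1$, we may therefore fix a partition in which every vertex has at least $d/(2\ell) = 16\ell b$ neighbours in every part. Label the parts so that $L_0 = S \cap V_0$ has at least $n/b^{\ell-1}$ elements, and define
$$L_{i+1} \, = \, N(L_i) \cap V_{i+1} \qquad \text{for } 0 \le i \le \ell-2.$$

Since $|L_{\ell-1}| \le n \le b^{\ell-1}|L_0|$, there exists $0 \le j \le \ell-2$ with $|L_{j+1}| \le b|L_j|$. Hence
$$e(L_j,L_{j+1}) \, \ge \, 16\ell b |L_j| \, \ge \, 8\ell b |L_j| + 8\ell |L_{j+1}|.$$
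From $G[L_j,L_{j+1}]$, repeatedly delete vertices of $L_j$ of degree less than $8\ell b$ and vertices of $L_{j+1}$ of degree less than $8\ell$. By the inequality above, we cannot delete every edge in this way. We are left with a non-empty graph $F$ such that
\begin{equation}\label{eq:degrees}
d_F(x) \ge 8\ell b \quad \text{and} \quad d_F(y) \ge 8\ell
\end{equation}
for all $x \in L_j \cap V(F)$ and $y \in L_{j+1} \cap V(F)$. Define the \emph{weight} of a set $X \subset V(F)$ to be $w(X) = \sum_{x \in X} d_F(x)$.

Next, for each $1 \le i \le j$, join every vertex of $L_i$ to one of its neighbours in $L_{i-1}$. This produces vertex-disjoint trees $T_v$, one rooted at each $v \in L_0$, whose vertices of depth $i$ lie in $L_i$. The sets $X_v = V(T_v) \cap V(F)$ partition $L_j \cap V(F)$. Choose $u \in L_0$ with $w(X_u)$ as large as possible, and note that $w(X_u) > 0$.

For each $i \ge 0$, let $R_i$ be the set of final vertices of the paths of length $i$ in $F$ that start in $X_u$. Thus $R_0 = X_u$, and $R_i$ is a subset of $L_j$ or of $L_{j+1}$ according as $i$ is even or odd.

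\begin{claim}\label{claim:expand}
$w(R_2) \ge 2b \cdot w(R_0)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:expand}]
Applying Lemma~\ref{lem:tree} to the tree $T_u$, and then~\eqref{eq:degrees}, we obtain
$$w(R_0) \, \le \, e(R_0,R_1) \, \le \, 2\ell |R_0| + 2\ell |R_1| \, \le \, \frac{w(R_0)}{2} + 2\ell |R_1|,$$
and so
\begin{equation}\label{eq:first}
w(R_0) \, \le \, 4\ell |R_1|.
\end{equation}
Now extend $T_u$ by attaching each vertex of $R_1$ to a neighbour in $R_0$. In the new tree the vertices of $R_1$ have depth $j+1 \le \ell-1$, and the set $Y = R_2 \setminus R_0$ is disjoint from this tree. Every edge of $F$ that meets $R_1$ has its other end in $R_0$ or in $Y$. Hence, by~\eqref{eq:degrees},~\eqref{eq:first} and Lemma~\ref{lem:tree},
$$8\ell |R_1| \, \le \, w(R_1) \, \le \, w(R_0) + e(R_1,Y) \, \le \, 4\ell |R_1| + 2\ell \big( |R_1| + |R_2| \big).$$
It follows that $|R_2| \ge |R_1|$, and therefore, using~\eqref{eq:degrees} and~\eqref{eq:first} again,
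\[
w(R_2) \, \ge \, 8\ell b |R_2| \, \ge \, 8\ell b |R_1| \, \ge \, 2b \cdot w(R_0). \qedhere
\]
\end{proof}

\begin{claim}\label{claim:keep}
$w(R_{i+1}) \ge w(R_i)/2$ for every $i \le 2\ell$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:keep}]
For each $x \in R_i$, fix a path of length $i$ in $F$ from $R_0$ to $x$. At most $2\ell \le d_F(x)/2$ of the neighbours of $x$ in $F$ lie on this path, and all the others belong to $R_{i+1}$. So $F$ has at least $w(R_i)/2$ edges between $R_i$ and $R_{i+1}$.
\end{proof}

Set $h = 2(\ell-1-j)$, so that $2 \le h \le 2\ell-2$. By the two claims,
$$w(R_h) \, \ge \, 2^{-(h-2)} \cdot 2b \cdot w(R_0) \, \ge \, 2 \cdot 4^{-\ell} b \cdot w(X_u).$$
The set $R_h$ is covered by the sets $X_v$, each of which has weight at most $w(X_u)$. It therefore meets $X_v$ for at least $2 \cdot 4^{-\ell} b - 1 \ge 4^{-\ell} b$ vertices $v \in L_0 \setminus \{u\}$.

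For each such $v$, take a path of length $h$ in $F$ from $X_u$ to $X_v$, and continue it to $u$ inside $T_u$ and to $v$ inside $T_v$. These two trees are disjoint, and meet $F$ only at depth $j$, so the result is a path of length $h + 2j = 2\ell-2$. Thus $u$ has at least $4^{-\ell} b$ neighbours in $L_0 \subset S$ in the graph $\Gamma(G)$.
\end{proof}

\section{Graph containers}\label{sec:containers}

The next lemma is proved using the algorithm of Kleitman and Winston~\cite{KW82} (see~\cite{Sam} for a survey), preceded by a partitioning argument of Lov\'asz~\cite{Lov}.

\begin{lemma}\label{lem:KW}
Let $a, D > 0$, and let $\Gamma$ be a graph with at most $n$ vertices, in which every set of at least $a$ vertices induces a subgraph of maximum degree at least $D$. Then there is a family of at most $(n+1)^{(2a/D)\log n}$ sets, each of size less than $a$, such that every independent set of $\Gamma$ is contained in one of them.
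\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:amplify}
\Delta\big( \Gamma[S] \big) \, \ge \, \frac{D|S|}{2a} \qquad \text{whenever } |S| \ge a.
\end{equation}
Split $S$ into $t = \lfloor |S|/a \rfloor \ge |S|/(2a)$ parts, with as few edges as possible inside the parts. The largest part has at least $a$ vertices, so one of them has at least $D$ neighbours in that part. By minimality, this vertex has at least $D$ neighbours in every part, which proves~\eqref{eq:amplify}.

Now fix an ordering of $V(\Gamma)$, and let $I$ be an independent set. Start with $S = V(\Gamma)$ and $J = \emptyset$. While $|S| \ge a$, let $u$ be the first vertex of maximum degree in $\Gamma[S]$, and do the following:
\begin{itemize}
\item if $u \notin I$, then delete $u$ from $S$;
\item if $u \in I$, then add $u$ to $J$, and delete the neighbours of $u$ from $S$.
\end{itemize}
Each step deletes a vertex, and no vertex of $I$ is ever deleted, so the process ends with $I \subset S$ and $|S| < a$. By~\eqref{eq:amplify}, each step of the second kind multiplies $|S|$ by at most $e^{-D/(2a)}$, and it leaves $S$ non-empty. Hence $|J| \le (2a/D)\log n$. Finally, a selected vertex lies in $I$ if and only if it lies in the final set $J$. So $J$ determines the whole process, and there are at most $(n+1)^{(2a/D)\log n}$ possibilities for the final set $S$.
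\end{proof}

Combining this lemma with Theorem~\ref{thm:paths} gives containers for the neighbourhood of a new vertex.

\begin{prop}\label{prop:nbhd}
Let $n$ be sufficiently large, and let $G$ be a $C_{2\ell}$-free graph with at most $n$ vertices and minimum degree at least $d \ge n^{1/\ell}/(\log n)^2$. There is a family $\C(G,d)$ of at most $\exp\big( (\log n)^{2\ell+3} \big)$ sets, each of size at most $\ell (32\ell^2/d)^{\ell-1} n$, such that every independent set of $\Gamma(G)$ is contained in one of them.
\end{prop}

\begin{proof}
Let $b = d/(32\ell^2)$. By Theorem~\ref{thm:paths}, we may apply Lemma~\ref{lem:KW} to $\Gamma(G)$ with $a = \ell n / b^{\ell-1}$ and $D = 4^{-\ell} b$. Since $a/D = O(n/d^\ell) = O\big( (\log n)^{2\ell} \big)$, the number of sets obtained is $\exp\big( O( (\log n)^{2\ell+2} ) \big)$.
\end{proof}

\section{Counting $C_{2\ell}$-free graphs}\label{sec:counting}

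Define $\varphi(x) = \ell x \log(64\ell^2/x)$ for $x > 0$, and $\varphi(0) = 0$. This function is continuous, and it increases until $x = 64\ell^2/e$, where it attains its maximum value $64\ell^3/e < 24\ell^3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $C_{2\ell}$-free graph on $[n]$. By repeatedly removing a vertex of minimum degree, order the vertices as $v_1,\ldots,v_n$ so that each $v_i$ has minimum degree in $G_i = G[\{v_1,\ldots,v_i\}]$. Let $k_i$ be this degree. There are at most $n^{2n} = \exp\big( o(n^{1+1/\ell}) \big)$ choices for the ordering and the sequence $(k_1,\ldots,k_n)$, and we fix one of them.

Suppose that $G_{i-1}$ is known, and write $k = k_i = x n^{1/\ell}$. We claim that the number of possibilities for the neighbourhood of $v_i$ in $G_i$ is at most
\begin{equation}\label{eq:step}
\exp\Big( \big( \max\{ \varphi(x), 0 \} + o(1) \big) n^{1/\ell} \Big),
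\end{equation}
where the $o(1)$ term depends only on $\ell$ and $n$. If $k \le 2n^{1/\ell}/(\log n)^2$, then the trivial bound $n^k$ suffices. Otherwise, note that $G_{i-1}$ has minimum degree at least $k - 1 \ge k/2$, and that the neighbourhood of $v_i$ is independent in $\Gamma(G_{i-1})$. By Proposition~\ref{prop:nbhd}, it lies in one of the $\exp\big( o(n^{1/\ell}) \big)$ members of $\C(G_{i-1},k/2)$. Each of these has size at most $a = \ell (64\ell^2/k)^{\ell-1} n$, and so the number of its subsets of size $k$ is at most
$$\Big( \frac{ea}{k} \Big)^k \, \le \, \bigg( \frac{(64\ell^2)^\ell n}{k^\ell} \bigg)^k \, = \, \exp\big( \varphi(x) n^{1/\ell} \big).$$
This proves~\eqref{eq:step}. Multiplying over $i \in [n]$, we conclude that there are at most
$$\exp\Big( \big( 64\ell^3/e + o(1) \big) n^{1+1/\ell} \Big) \, \le \, \exp\big( 24\ell^3 n^{1+1/\ell} \big)$$
$C_{2\ell}$-free graphs on $[n]$, as required.
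\end{proof}

To prove Theorem~\ref{thm:containers}, we record a sparse subgraph of $G$ and use it to find containers for all of the neighbourhoods at once. Balogh and Wagner~\cite{BW} used a sparse subgraph in a similar way for $C_4$.

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Choose $0 < \eps < 1$ with $\varphi(3\eps) \le \delta/2$, and set $d = \lceil \eps n^{1/\ell} \rceil$. Given a $C_{2\ell}$-free graph $G$ on $[n]$, repeatedly delete vertices of degree at most $d$, and let $U$ be the (possibly empty) set that remains. Let each deleted vertex mark the edges that it had when it was deleted, and let each vertex of $U$ mark $d+1$ of its edges in $G[U]$. The marked edges form a $C_{2\ell}$-free graph $F$ on $[n]$, which contains every edge of $G$ outside $G[U]$.

Each vertex marks at most $d+1$ edges, so every subgraph of $F$ has a vertex of degree at most $2(d+1) \le 3\eps n^{1/\ell}$. When the proof of Theorem~\ref{thm:main} is applied to $F$, we therefore always have $x \le 3\eps$ in~\eqref{eq:step}. It follows that there are at most $\exp\big( (\delta/2 + o(1)) n^{1+1/\ell} \big)$ possibilities for $F$.

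For each $v \in U$, the graph $F_v = F[U \setminus \{v\}]$ has minimum degree at least $d$, and $N_G(v) \cap U$ is independent in $\Gamma(F_v)$. By Proposition~\ref{prop:nbhd}, we have $N_G(v) \cap U \subset S_v$ for some $S_v \in \C(F_v,d)$. Hence $G$ is contained in the graph
$$F \cup \big\{ vy \,:\, v \in U, \; y \in S_v \big\},$$
which has at most $(d+1)n + \ell (32\ell^2/d)^{\ell-1} n^2 \le C n^{1+1/\ell}$ edges, for some $C = C(\eps,\ell)$. Let $\G$ be the family of all graphs that arise in this way. Given $F$, there are at most $2^n \exp\big( n (\log n)^{2\ell+3} \big)$ choices for $U$ and the sets $S_v$, and so
$$|\G| \, \le \, \exp\big( (\delta/2 + o(1)) n^{1+1/\ell} \big) \, \le \, 2^{\delta n^{1+1/\ell}}$$
if $n$ is sufficiently large.
\end{proof}

\end{document}
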